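\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{An $L^2$ proof of the gluing theorem for collapsing Calabi-Yau metrics on K3 fibred 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Lap}{\Delta}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\dyy}{\sqrt{-1}dy\wedge d\bar{y}}
\newcommand{\OO}{\sqrt{-1}\Omega\wedge\overline{\Omega}}
\newcommand{\Oc}{O_{\mathrm{con}}}
\newcommand{\Ol}{O_{\log}}
\newcommand{\Oa}{O_{\mathrm{ad}}}
\newcommand{\vol}{\mathrm{vol}}
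\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang Li's gluing theorem for the collapsing Calabi-Yau metrics on a Lefschetz K3 fibration. An integration by parts and the maximum principle replace the parametrix, and we obtain a closer approximation to the metric along the way.
\end{abstract}

\section{Introduction and background}

Let $\pi:X\to Y=\mathbb{P}^1$ be a Lefschetz fibration of a compact Calabi-Yau 3-fold by K3 surfaces $X_y$, with one node on each singular fibre. Fix K\"ahler forms $\omega_X$, $\omega_Y$ and a holomorphic volume form $\Omega$, with $\int_{X_y}\omega_X^2=\int_Y\omega_Y=\int_X\OO=1$. We omit $\pi^*$ from forms on the base. Our subject is the behaviour as $t\to0$ of the Calabi-Yau (CY) metric $\tilde\omega_t\in[\omega_X+\frac1t\omega_Y]$, which solves
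\[
\tilde\omega_t^3=a_t\OO,\qquad a_t=\frac3t+\int_X\omega_X^3 .
\]

Away from the singular fibres this is well understood \cite{Tosatti}\cite{HeinTosatti}. In a local coordinate $y$ on $Y$, write $\Omega=dy\wedge\Omega_y$ and
\[
A_y=\int_{X_y}\Omega_y\wedge\overline\Omega_y,\qquad \tilde\omega_Y=A_y\dyy\in[\omega_Y].
\]
Yau's theorem \cite{Yau} and its orbifold version \cite[Chapter 6]{Joyce} give on every fibre a unique K\"ahler potential $\psi_y$ with
\begin{equation}\label{fibreMA}
(\omega_X|_{X_y}+\ddb\psi_y)^2=A_y^{-1}\Omega_y\wedge\overline\Omega_y,\qquad\int_{X_y}\psi_y\,\omega_X^2=0 .
\end{equation}
These form a function $\psi$, smooth off the singular fibres, and there $\tilde\omega_t$ is close to the semi-Ricci-flat form $\omega_X+\frac1t\tilde\omega_Y+\ddb\psi$.

Within distance $t^{1/6}$ of a node a different model is needed, namely the complete CY metric $\omega_{\C^3}$ found in \cite{LiC3}\cite{ConlonRochon}\cite{Gabor}. Li \cite{Li} glued it to a regularisation of the semi-Ricci-flat form to obtain an ansatz $\omega_t$, and proved the following. The norms and the ansatz are recalled in (\ref{Linorm}) and (\ref{Liansatz}).

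\begin{thm}[{\cite[Theorem 4.1]{Li}}]\label{main}
Let $\tau=-\frac23$, $-\frac3{13}<\delta<0$ and $0<\alpha<1$. For small $t$,
\[
\norm{\tilde\omega_t-\omega_t}_{C^{0,\alpha}_{\delta-2,\tau-2,t}(X)}\le Ct^{\frac{23}{60}+\frac{\delta}{20}},\qquad
\norm{\tilde\omega_t-\omega_t}_{C^{0,\alpha}_{0,0,t}(X)}\le Ct^{\frac1{20}+\frac{13\delta}{60}} .
\]
\end{thm}

The purpose of this paper is to give a simpler proof. We deduce the theorem from a sharper estimate for another ansatz $\omega_t'$, defined in (\ref{ansatz}).

\begin{thm}\label{sharp}
Let $0<\alpha<1$ and $\epsilon>0$. For small $t$,
\[
\norm{\tilde\omega_t-\omega'_t}_{C^{0,\alpha}_{-2,-2,t}(X)}\le Ct^{\frac12-\epsilon},\qquad
\norm{\tilde\omega_t-\omega'_t}_{C^{0,\alpha}_{0,0,t}(X)}\le Ct^{\frac16-\epsilon}.
\]
\end{thm}

The two geometric consequences drawn in \cite{Li} follow.

\begin{cor}[{\cite[Theorems 1.1, 1.2]{Li}}]\label{limits}
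Let $P\in X_0$ be a node. In suitable dilated holomorphic coordinates at $P$, the metrics $(2A_0/t)^{1/3}\tilde\omega_t$ tend to $\omega_{\C^3}$ in $C^0_{loc}(\C^3)$. The pointed Gromov-Hausdorff limit of $(X,\tilde\omega_t,P)$ is the product of the CY orbifold $X_0$ with the Euclidean plane.
\end{cor}

The difficulty is that $X$ has diameter of order $t^{-1/2}$, so the inverse Laplacian is large, while the gluing error is only a power of $t$. For elliptic K3 surfaces \cite{GrossWilson} the error is exponentially small and this does not matter. Li, following Sz\'ekelyhidi \cite{Gabor}, inverts the Laplacian on $\C^3$, on $X_0\times\C$, on each $X_y\times\C$ and on the base, and patches about $1/t$ local inverses into a parametrix. Later work of Yan \cite{Yan} and Liang \cite{Liang} on noncompact analogues uses the same scheme.

We do not invert the Laplacian on any model space. Our linear estimate rests on two facts.
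\begin{itemize}
\item On a compact K\"ahler manifold, $\ddb u$ and $\Lap u$ have the same $L^2$ norm. The semi-Ricci-flat form has volume error $O(t)$ on most of $X$, whose volume is $O(1/t)$, so the error is small in $L^2$. This controls the correction to the metric away from the nodes.
\item Near a node, a scaled Fubini-Study potential is subharmonic for every K\"ahler metric. Used as a barrier, it carries the estimate into the node at the cost of a factor $|\log t|$.
\end{itemize}
The same argument applies to the nearly singular K3 fibres, and provides the estimates for $\psi$ and $A_y$ as well.

Both facts are classical. Pairing an $L^2$ bound obtained by parts with local elliptic estimates is the strategy of Joyce's existence theorem for $G_2$ metrics, and he uses barriers on QALE spaces \cite[Chapters 11 and 9]{Joyce}. Gluing Eguchi-Hanson metrics into nodal surfaces is standard \cite{Donaldson}\cite{Spotti}. The geometric picture, the scales and the normalisations are those of \cite{Li}, but we use no result proved there. Apart from textbook theorems, our only input is the existence and asymptotic behaviour of $\omega_{\C^3}$ (Theorem \ref{model}), which \cite{Li} also imports, and which is needed to define $\omega_t$.

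\begin{rmk}
Constants are independent of $t$ and $y$. We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. The exponent $\epsilon>0$ is arbitrarily small, and may be replaced by a fixed multiple from one line to the next. We write as if there were a single node $P$, over $y=0$. For several nodes, one cuts off on the base the terms belonging to each singular fibre and adds them.
\end{rmk}

\section{Construction of the approximate metrics}

\subsection{Charts and weighted H\"older norms}\label{charts}

Choose coordinates at $P$ with $y=\zz_1^2+\zz_2^2+\zz_3^2$, and put $r=|\zz|^{1/2}$. The cone $\{y=0\}$ is $\C^2/\Z_2$, the $\zz_j$ are a basis of the quadratic forms on $\C^2$, and $r$ is the Euclidean radius. On $\C^2$ the function $\psi_0$ is smooth and even, and $\omega_X$ vanishes at the origin. So the Hermitian part of the quadratic Taylor term of $\psi_0$ is positive. We make it $r^2$ by a linear map of $\C^2$, which amounts to changing $\zz$ linearly and rescaling $y$. Then
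\[
\psi_0=\psi_0(P)+\Real p(\zz)+r^2+O(r^4)
\]
for some linear form $p$. Fix a cutoff function $\chi$, supported in the coordinate neighbourhood and equal to $1$ near $P$, and put $c_0=\psi_0(P)+\chi\Real p$. Let $B$ be a sufficiently small fixed coordinate ball about $P$, with $\chi=1$ near $\overline B$.

\begin{rmk}
In \cite{Li} the expansion is written with $p=0$, so $c_0$ is a constant. In general $\Real p$ is as large as $r^2$, and has to be included in $c_0$ as here.
\end{rmk}

Extend $r$ and $|y|$ to smooth positive functions on $X\setminus\{P\}$ and $Y\setminus\{0\}$, so that $|y|\lesssim r^4$. Set
\[
s=\frac t{2A_0},\qquad \ell=(r^4+s^{2/3})^{1/4},\qquad q=(|y|^2+s\ell^2)^{1/2}.
\]
The function $\ell$ will be the local length scale of the metric. Notice that
\[
t^{1/6}\lesssim\ell\lesssim1,\qquad t^{1/2}\ell\lesssim q\lesssim\ell^4 .
\]

We use three kinds of holomorphic chart at a point $x$. Each is a polydisc about $x$ of small fixed radius. Write $r_x=r(x)$.
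\begin{itemize}
\item The \emph{conical chart} at $x\ne P$ is $(w_1,w_2,\hat y)$, with $\hat y=r_x^{-4}y$. Near $P$ we take $w_j=r_x^{-2}\zz_j$, numbering the coordinates so that $|\zz_3(x)|$ is largest. Elsewhere $(w,y)$ is taken from a fixed finite atlas of fibred charts.
\item The \emph{logarithmic chart} at $x\notin X_0$ is $(w,\log y)$. Outside a fixed neighbourhood of $X_0$ it is just the conical chart.
\item The \emph{adapted chart} is $(w,\xi)$ with $\xi=s^{-1/2}r_x^{-1}y$ if $r_x\ge s^{1/6}$, and is $z=s^{-1/3}\zz$ otherwise.
\end{itemize}
Transition maps between charts of one kind have uniformly bounded derivatives, so the radius does not matter. For a function or form $T$, we write $T=\Oc(m)$, $\Ol(m)$ or $\Oa(m)$ if, for every $k$, its coefficients in the respective chart at $x$ have $C^k$ norm at most $C_km(x)$. For example $\omega_X=\Oc(r^4)$, and for any real $a$,
\[
r^a=\Oc(r^a),\quad |y|^a=\Ol(|y|^a),\quad \ell^a=\Oa(\ell^a),\quad q^a=\Oa(q^a).
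\]
Since $d\hat y=\hat y\,d\log y=s^{1/2}r_x^{-3}d\xi$, there are two rules.
\begin{enumerate}
\item[(a)] $\Oc(m)$ implies $\Ol(m)$, and implies $\Oa(m)$ where $r\gtrsim t^{1/6}$. Also $\Ol(m)$ implies $\Oa(m)$ where $|y|\ge\frac12t^{1/2}$.
\item[(b)] A function $u=\Oc(m)$ which vanishes on $X_0$ is $\Ol(m|y|r^{-4})$, and is $\Oa(mq\ell^{-4})$ where $r\gtrsim t^{1/6}$.
\end{enumerate}
For (b), write $u=\hat yu_1+\bar{\hat y}u_2$ by Taylor's formula if the conical chart meets $X_0$. Otherwise $|y|\sim r^4$ at its centre and (a) applies.

Let $\norm T_{k,\alpha}$ be the supremum over adapted charts of the $C^{k,\alpha}$ norms of the coefficients of $T$. We call a K\"ahler form $\omega$ on $X$ \emph{admissible} if $\ell^{-2}\omega$ is uniformly positive in these charts and $\norm{\ell^{-2}\omega}_{0,\alpha}\le C$. When working on a single smooth fibre we use the same terms with the charts $w$ and with $\ell=r$, and there we require $\norm{r^{-2}\omega}_{k,\alpha}\le C_k$ for all $k$. Each dyadic shell in $r$ is covered by a bounded number of conical charts, so an admissible metric on a fibre satisfies
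\begin{equation}\label{volume}
\mathrm{Vol}(X_y\cap\{r\le a\})\lesssim a^4 .
\end{equation}

Let $D$ be the lift of $\partial/\partial y$ which is $\omega_X$-orthogonal to the fibres. In a conical chart $r_x^4D=\partial_{\hat y}+\sum b_j\partial_{w_j}$ with $b_j=\Oc(1)$. Parallel transport for this connection preserves $\omega_X|_{X_y}$, because $\omega_X$ is closed. Transport along straight segments gives maps $G_{y'}:\{|y-y'|\ll r^4\}\to X_{y'}$, whose derivatives in conical charts are uniformly bounded.

The weighted norm of a 2-form $\theta$ on $X$ is
\begin{equation}\label{Linorm}
\norm\theta_{C^{0,\alpha}_{\delta-2,\tau-2,t}(X)}=\norm{(t^{-1/2}q)^{\tau-\delta}\ell^{-\tau}\theta}_{0,\alpha}.
\end{equation}
In particular the norms in Theorem \ref{sharp} are $\norm\theta_{0,\alpha}$ and $\norm{\ell^{-2}\theta}_{0,\alpha}$.

\begin{rmk}
This is uniformly equivalent to the norm of \cite[Section 2.4]{Li}. That norm is defined on three regions, using the scaled model metric, the product metric on $X_0\times\C$ transplanted by $G_0$, and $\omega_X+\frac1t\omega_Y$. In adapted charts each of these metrics is $\Oa(\ell^2)$ and comparable to $\ell^2$ times the Euclidean metric (for the first, see Lemma \ref{modellemma}). In each region the H\"older quotients are taken at a scale comparable to $\ell$, and the pointwise weight is comparable to $(t^{-1/2}q)^{\delta-\tau}\ell^{\tau-2}$.
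\end{rmk}

\subsection{CY metrics on the fibres near $X_0$}

Write $\vol=\prod_j\sqrt{-1}d\zz_j\wedge d\bar\zz_j$. The Eguchi-Hanson potential $\varphi_0=\sqrt{r^4+|y|}$ satisfies, fibre by fibre,
\begin{equation}\label{EH}
(\ddb\varphi_0)^2\wedge\dyy=\vol,\qquad \ddb\varphi_0\ge\frac1{4\varphi_0}\ddb r^4 .
\end{equation}
Also $\varphi_0-r^2=|y|/(\varphi_0+r^2)=\Ol(|y|r^{-2})$. Comparing (\ref{EH}) with (\ref{fibreMA}) on $X_0$ shows that the smooth forms $A_0^{-1}\OO$ and $\vol$ agree at $P$.

Let $\gamma_1$ be a smooth cutoff function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let $\gamma_2=1-\gamma_1$. For a large fixed $\Lambda$, put
\[
\Psi=\gamma_2(\Lambda|y|r^{-4})\,G_0^*(\psi_0-c_0-\chi r^2),\qquad \beta=\omega_X+\ddb(c_0+\Psi).
\]
Both $\Psi$ and $\beta$ are $\Oc(r^4)$, and $\omega_*=\beta+\ddb(\chi r^2)$ restricts to the CY metric of $X_0$. For small $y$ define $\Theta$ by
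\begin{equation}\label{Theta}
\frac{1+\Theta}{A_0}\OO=
\begin{cases}
\vol+(2\ddb r^2+\beta)\wedge\beta\wedge\dyy,\\
\omega_*^2\wedge\dyy,
\end{cases}
\end{equation}
using the first line in charts centred in $B$ and the second in the other charts. In either case $\Theta=\Oc(r^2)$, and $\Theta$ vanishes on $X_0$ by (\ref{fibreMA}) and (\ref{EH}). Rule (b) gives
\begin{equation}\label{Thetabound}
\Theta=\Ol(|y|r^{-2}),\qquad \Theta=\Oa(q\ell^{-2})\quad\text{where } r\gtrsim t^{1/6}.
\end{equation}

We approximate $\psi$ by adding the two local models, as in the composite expansions of matched asymptotics:
\begin{equation}\label{psiapp}
\psi'=c_0+\Psi+\chi\varphi_0=\psi_0(P)+\Oc(r^2)+\Ol(|y|r^{-2}).
\end{equation}

\begin{lem}\label{fibreerror}
For small $y\neq0$ the form $\omega_y'=(\omega_X+\ddb\psi')|_{X_y}$ is admissible, and $A_0^{-1}\Omega_y\wedge\overline\Omega_y=(1+h)\omega_y'^2$ with $h=\Ol(|y|r^{-2})$.
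\end{lem}

\begin{proof}
Outside $B$ we have $\omega_y'=\omega_*+\Ol(|y|)$, and the claims follow from (\ref{Thetabound}). In $B$ we have $\omega_y'=\ddb\varphi_0+\beta$, which is admissible by (\ref{EH}) since $B$ is small. Its square is $(\ddb\varphi_0)^2+(2\ddb\varphi_0+\beta)\wedge\beta$, and has size $r^4$. Replacing $\varphi_0$ by $r^2$ in the second term costs $\Ol(|y|r^{-2}\cdot r^4)$. Now apply (\ref{EH}), (\ref{Theta}) and (\ref{Thetabound}).
\end{proof}

\begin{prop}\label{fibre}
The remainder $e=\psi-\psi'$ is $\Ol(|y|^{1-\epsilon})$, and so is $A_y-A_0$.
\end{prop}

We prove this in Section \ref{fibreproof}, without using the rest of Section 2. It implies that $A_y$ is H\"older continuous with every exponent less than $1$. Together with (\ref{psiapp}) it gives
\begin{equation}\label{Dpsi}
\partial_y\psi,\ D\psi=\Ol(r^{-2}+|y|^{-\epsilon}),
\end{equation}
where $\partial_y$ is taken at fixed $w$.

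\subsection{The model metric on $\C^3$}

On $\C^3$ put $R=|z|^{1/2}$, $\tilde y=\sum z_j^2$, $\rho=(|\tilde y|^2+\sqrt{R^4+1})^{1/2}$ and $\phi_\infty=\frac12|\tilde y|^2+\sqrt{R^4+\rho}$.

\begin{thm}[{\cite[Theorem 1.1, Proposition 6.9]{LiC3}, see also \cite{Gabor}}]\label{model}
There is a smooth complete K\"ahler metric $\omega_{\C^3}=\ddb(\phi_\infty+\phi')$ with $\omega_{\C^3}^3=\frac32\prod_j\sqrt{-1}dz_j\wedge d\bar z_j$, such that outside a compact set
\[
|\nabla^k\phi'|\le C(k,\epsilon)\rho^{-1+\epsilon}R^{-k}\qquad(k\ge0,\ \epsilon>0).
\]
Derivatives may be measured with $\ddb\phi_\infty$ or, equivalently, with $\omega_{\C^3}$.
\end{thm}

We place this metric on the support of $\chi$ by $\zz=s^{1/3}z$. Then $r=s^{1/6}R$, $y=s^{2/3}\tilde y$ and $q=s^{2/3}\rho$. With
\[
\eta=\frac{A_0}t\dyy,\qquad \varphi_t=\sqrt{r^4+q}+s^{1/3}\phi',
\]
the scaled model is
\[
\hat\omega_t=s^{1/3}\omega_{\C^3}=\eta+\ddb\varphi_t,\qquad \hat\omega_t^3=\frac{3A_0}t\vol .
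\]

\begin{lem}\label{modellemma}
The metric $\hat\omega_t$ is admissible and $\Oa(\ell^2)$. For $R\geq1$ it differs by $\Oa(r^2R^{-2})$ from the product, in the adapted chart at $x$, of $\eta$ with the Eguchi-Hanson metric of the fibre through $x$. Moreover
\begin{align}
\varphi_t-r^2&=\Oa(q\ell^{-2}+t^{1-\epsilon}q^{-1})=\Oa(t^{-\epsilon}q\ell^{-2})&&\text{where }r\gtrsim t^{1/6},\label{modelcone}\\
\varphi_t-\varphi_0&=\Oa(t^{1-\epsilon}|y|^{-1})&&\text{where }|y|\ge t^{1/2}.\label{modelEH}
\end{align}
\end{lem}

\begin{proof}
For bounded $R$ we are on a fixed compact subset of $\C^3$, and the claims are clear. For large $R=R(x)$, the adapted chart has $\hat y=R^{-3}\xi$ and
\[
r_x^{-4}q=R^{-3}\sqrt{|\xi|^2+\ell^2r_x^{-2}}=|\hat y(x)|+\Oa(R^{-3}).
\]
Hence $\sqrt{r^4+q}$ differs by $\Oa(r^2R^{-3})$ from the function $\varphi_0(w,\hat y(x))$ of $w$ alone. This proves the first two claims for $s^{1/3}\ddb\phi_\infty$. Theorem \ref{model} can therefore be read in adapted charts, where it says $s^{1/3}\phi'=\Oa(s^{1/3}\rho^{-1+\epsilon})$. This is $\Oa(r^2R^{-2})$, which proves the two claims for $\hat\omega_t$. It is also $\Oa(t^{1-\epsilon}q^{-1})$. The last two estimates now follow from
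\[
\sqrt{r^4+q}-r^2=\frac q{\sqrt{r^4+q}+r^2},\qquad
\sqrt{r^4+q}-\varphi_0=\frac{s\ell^2}{(q+|y|)(\sqrt{r^4+q}+\varphi_0)} .\qedhere
\]
\end{proof}

\subsection{An additive ansatz}

In the decomposition $\psi=c_0+\Psi+\chi\varphi_0+e$, we replace $\varphi_0$ by $\varphi_t$ and cut off the other two singular terms:
\begin{equation}\label{ansatz}
\begin{split}
\omega_t'&=\omega_X+\tfrac1t\tilde\omega_Y+\ddb\Phi_t',\\
\Phi_t'&=c_0+\gamma_1(t^{-1/6}r)\Psi+\chi\varphi_t+\gamma_1(t^{-1/2}|y|)\,e .
\end{split}
\end{equation}

\begin{prop}\label{error}
For small $t$ the form $\omega_t'$ is admissible, and $a_t\OO=(1+F_t)\omega_t'^3$ with
\[
\norm{\ell^2F_t}_{0,\alpha}+\norm{F_t}_{L^2(X,\omega_t')}\lesssim t^{\frac12-\epsilon}.
\]
\end{prop}

\begin{proof}
In this proof, estimates involving $A_y$ are meant in $C^{0,\alpha}$ only. Put $m=t^{1-\epsilon}(|y|+t^{1/2})^{-1}$. We claim that $\omega_t'$ is admissible and that
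\begin{equation}\label{claim}
\omega_t'^3=\tfrac3t\big(1+\Oa(m\ell^{-2})\big)\OO .
\end{equation}
Since $ta_t=3+O(t)$, this gives $F_t=\Oa(m\ell^{-2})$ and so the H\"older bound. The $L^2$ bound then follows from (\ref{volume}):
\[
\int_XF_t^2\,\omega_t'^3\lesssim\frac{|\log t|}t\int_Ym^2\omega_Y\lesssim t^{1-2\epsilon}|\log t|^2 .
\]
As $m\ell^{-2}\lesssim t^{1/6-\epsilon}$ is small, we may change $\omega_t'$ by $\Oa(m)$ in proving the claim.

\emph{The region $|y|\ge3t^{1/2}$.} By (\ref{modelEH}) we may replace $\omega_t'$ by $\frac1t\tilde\omega_Y+\vartheta$, where $\vartheta=\omega_X+\ddb\psi$. By (\ref{fibreMA}) its cube is $\frac3t\OO+\vartheta^3$. Consider the matrix of $r_x^{-2}\vartheta$ in an adapted chart. Its vertical block is $\Oa(1)$ and uniformly positive, by Lemma \ref{fibreerror} and Proposition \ref{fibre}. Since $\partial_\xi=s^{1/2}r_x\partial_y$, (\ref{Dpsi}) shows that its mixed entries are $\Oa(t^{1/2-\epsilon}r^{-3})$ and its horizontal entry is $\Oa(t^{1-\epsilon}|y|^{-1}r^{-2})$. These are small, which gives admissibility. As $|y|\lesssim r^4$, the determinant is $\Oa(mr^{-2})$, which gives (\ref{claim}).

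\emph{The region $|y|\le3t^{1/2}$.} Here $m\sim t^{1/2-\epsilon}$ and $q\lesssim t^{1/2}$. By Proposition \ref{fibre} we may drop the term containing $e$, and replace $\frac1t\tilde\omega_Y$ by $\eta$.

Outside $B$, (\ref{modelcone}) then leaves us with $\eta+\omega_*$. The non-vertical entries of $\omega_*$ are $\Oa(t^{1/2})$, so the claim follows from (\ref{Theta}) and (\ref{Thetabound}).

Inside $B$ we are left with $\hat\omega_t+\Oa(\ell^4)$, which is admissible since $B$ is small. If $r\le3t^{1/6}$ then $\ell^4\lesssim m$ and $A_0\vol=(1+\Oa(\ell^2))\OO$, so (\ref{claim}) holds. If $r\ge3t^{1/6}$ the form is $\hat\omega_t+\beta$. Every term of $(\hat\omega_t+\beta)^3-\hat\omega_t^3$ contains $\beta=\Oa(\ell^4)$. So by (\ref{modelcone}), replacing $\hat\omega_t$ by $\eta+\ddb r^2$ in these terms costs $\Oa(m\ell^{-2}\cdot\ell^4\cdot\ell^2)$. The resulting terms without $\eta$ are 6-forms of size $\Oc(r^8)$. Since $d\hat y=s^{1/2}r_x^{-3}d\xi$ they are $\Oa(t\ell^2)$, hence $\Oa(m\ell^4)$. Thus
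\[
(\hat\omega_t+\beta)^3=\frac{3A_0}t\vol+3\eta\wedge(2\ddb r^2+\beta)\wedge\beta+\Oa(m\ell^4).
\]
The first two terms add up to $\frac3t(1+\Theta)\OO$, which has size $\ell^6$. Now (\ref{Thetabound}) gives (\ref{claim}).
\end{proof}

\subsection{Deviation from Li's ansatz}

We recall the ansatz of \cite[Section 2.5]{Li} for $\tau=-\frac23$. Let $\{\chi_i\}_{i\ge0}$ be a partition of unity on $Y$, with bounded overlap and with uniformly bounded derivatives for the metric $\frac1t\omega_Y$. The function $\chi_0$ is $1$ for $|y|\le t^{9/20}$ and $0$ for $|y|\ge2t^{9/20}$. For $i\ge1$ the support of $\chi_i$ has $\omega_Y$-diameter $O(t^{1/2})$ and contains a point $y_i$. Put $r_*=t^{1/10}+t^{1/12}(r^2+s^{-1}|y|^2)^{1/12}$. Then
\begin{equation}\label{Liansatz}
\begin{split}
\omega_t&=\omega_X+\tfrac1t\tilde\omega_Y+\ddb\Phi_t,\\
\Phi_t&=\sum_{i\ge1}\chi_iG_{y_i}^*\psi_{y_i}+\chi_0\Big\{c_0+\gamma_1\Big(\frac r{r_*}\Big)G_0^*(\psi_0-c_0)+\gamma_2\Big(\frac r{r_*}\Big)\varphi_t\Big\}.
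\end{split}
\end{equation}
We need not estimate the volume form of $\omega_t$. It is enough to compare potentials.

\begin{lem}\label{compare}
Let $-\frac23\le\delta\le0$ and $W=t^{\frac{23}{60}+\frac\delta{20}}(t^{-1/2}q)^{\delta+\frac23}\ell^{-\frac23}$. Then $W\gtrsim t^{23/60}$ and $\Phi_t-\Phi_t'=\Oa(W)$.
\end{lem}

\begin{proof}
The lower bound follows from $t^{-1/2}q\gtrsim\ell$ and $\delta\le0$. So we may ignore terms of size $\Oa(t^{2/5-\epsilon})$. Writing $W=t^{7/20}(t^{-9/20}q)^{\delta+2/3}\ell^{-2/3}$, we also find
\begin{align}
W&\gtrsim t^{7/20}\ell^{-2/3}\gtrsim t^{1/2}\ell^{-2}&&\text{where }|y|\gtrsim t^{9/20},\label{W1}\\
W&\gtrsim q^{7/9}\ell^{-2/3}\ge\min(\ell^4,q\ell^{-2})&&\text{where }|y|\lesssim t^{9/20}.\label{W2}
\end{align}
Here (\ref{W1}) uses $\ell^4\gtrsim|y|$, and the middle term of (\ref{W2}) is a weighted geometric mean of $\ell^4$ and $q\ell^{-2}$. The cutoffs $\chi_i$ ($i\geq1$), $\chi_0\gamma_1$ and $\chi_0\gamma_2$ are $\Oa(1)$ and sum to $1$. So we can compare $\Phi_t'$ with each local potential separately.

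On the support of $\chi_i$, $i\ge1$, we have $\Phi_t'-\psi=\Oa(t^{1/2})$ by (\ref{modelEH}). Let $T_a$ be parallel transport from $X_y$ to the fibre over $y+a(y_i-y)$. These maps have bounded derivatives in logarithmic charts, as $|y-y_i|\ll|y|$. By (\ref{Dpsi}),
\[
G_{y_i}^*\psi_{y_i}-\psi=2\Real\int_0^1(y_i-y)\,(D\psi)\circ T_a\,da=\Oa(t^{1/2}\ell^{-2}+t^{1/2-\epsilon}),
\]
and (\ref{W1}) applies.

On the support of $\chi_0$ the term containing $e$ is $\Oa(t^{9/20-\epsilon})$, and we ignore it. Observe that $r_*^6\sim t^{3/5}+q$. Where $r\le2r_*$ we have $\ell^6\lesssim q$, because $\ell^6\lesssim t^{3/5}$ implies $\ell^6\lesssim t^{1/2}\ell$. There $\chi=1$, so $\Phi_t'$ differs from $c_0+\varphi_t$ by $\gamma_1(t^{-1/6}r)\Psi=\Oa(\ell^4)$, and (\ref{W2}) applies.

Where $r\ge r_*$ we have $\ell^6\gtrsim q\gtrsim t^{3/5}$. Put $u=\Psi+\chi r^2=\Oc(r^2)$, which equals $\psi_0-c_0$ on $X_0$. Then $\Phi_t'$ differs from $c_0+G_0^*(\psi_0-c_0)$ by
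\[
(u-G_0^*u)+\chi(\varphi_t-r^2)=\Oa(q\ell^{-2}+t^{2/5-\epsilon}),
\]
by rule (b) and (\ref{modelcone}). Again (\ref{W2}) applies.
\end{proof}

\begin{rmk}
Parallel transport is the choice of $G_{y'}$ proposed in \cite{Li}. Any other retractions onto the fibres with bounded derivatives in conical charts would do. By Taylor's formula they change the local potentials by $\Oa(t^{1/2}\ell^{-2})$ for $i\ge1$, and by $\Oa(q\ell^{-2})$ for $i=0$.
\end{rmk}

\section{Estimating the inverse Laplacian}

In this section $M$ is either $X$ or a smooth fibre $X_y$ near $X_0$. Let $n$ be its complex dimension, $\omega$ an admissible metric, and $\Lap=\Tr_\omega\ddb$. We take $k=0$ if $M=X$, and any $k\ge0$ if $M=X_y$. The small parameter is $\lambda=\min_M\ell$, which is $s^{1/6}$ or $|y|^{1/4}$ respectively. Set
\[
N(f)=\norm{\ell^2f}_{k,\alpha}+\norm f_{L^2(M,\omega)} .
\]

\begin{prop}\label{linear}
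For real $u\in C^{k+2,\alpha}(M)$,
\[
\norm{\ddb u}_{k,\alpha}+\norm{\ddb u}_{L^2}\le C|\log\lambda|\,N(\Lap u).
\]
If $M=X_y$, then $\norm{u-c}_{k+2,\alpha}$ obeys the same bound for some constant $c$.
\end{prop}

\subsection{Two estimates away from the node}

\begin{lem}\label{local}
Let $U'\Subset U\subset\C^n$ be polydiscs, and let $\omega$ be a K\"ahler form on $U$ which is uniformly positive and bounded in $C^{k,\alpha}$. Then
\[
\norm{\ddb u}_{C^{k,\alpha}(U')}\lesssim\norm{\Lap u}_{C^{k,\alpha}(U)}+\norm{\ddb u}_{L^2(U)} .
\]
\end{lem}

\begin{proof}
On a bounded convex domain, the equations for $d$ and $\bar\partial$ with closed right hand side can be solved with $L^2$ bounds \cite{IL}\cite{Hormander}. Write $\ddb u=d\mu$ with $\mu$ real, and $\mu^{0,1}=\bar\partial g$. Then $v=2\operatorname{Im}g$ has $\ddb v=\ddb u$ and $\norm v_{L^2}\lesssim\norm{\ddb u}_{L^2}$. As $u-v$ is pluriharmonic, $v$ is locally $C^{k+2,\alpha}$. Apply to $v$ the interior Schauder estimate with the $L^2$ norm as lower order term \cite{GT}.
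\end{proof}

\begin{lem}\label{curves}
There is a compact set $K\subset X\setminus\{P\}$ such that, for every $y$ and every $C^2$ function $u$ on $X_y\setminus\{P\}$,
\[
\osc_{X_y\setminus B}u\le C\sup_{X_y\cap K}|\ddb u|_{\omega_X}.
\]
\end{lem}

\begin{proof}
First, $X$ is projective. Indeed, a holomorphic vector field on $X$ descends to $Y$, so its flow fixes the isolated critical point $P$. It is parallel for a CY metric by Bochner's formula, hence zero. Contraction with $\Omega$ gives $h^{2,0}(X)=0$, and Kodaira's theorem applies.

Embed $X$ in a projective space. By Bertini's theorem, through each $x\in X\setminus B$ there is a hyperplane which misses $P$ and is transverse to the fibre containing $x$. These conditions are open, and $X\setminus B$ is compact. So there is a compact family of smooth hyperplane sections of fibres, all missing $P$, which covers $X\setminus B$. Let $K$ be their union. Since the fibres are irreducible surfaces, these curves are connected and any two in the same fibre meet. Green's formula on each curve bounds the oscillation of $u$ by the supremum of $|\ddb u|_{\omega_X}$, uniformly over the family.
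\end{proof}

\subsection{The $L^2$ identity and the barrier}

\begin{proof}[Proof of Proposition \ref{linear}]
Write $\theta=\ddb u$ and $N=N(\Lap u)$.

\emph{Step 1: away from the node.} By Stokes' theorem, which holds at our regularity by approximation,
\[
0=n(n-1)\int_M\theta^2\wedge\omega^{n-2}=\int_M\big((\Lap u)^2-|\theta|^2\big)\omega^n .
\]
Hence $\norm\theta_{L^2}\le N$. On any fixed compact subset of $X\setminus\{P\}$ we have $\ell\sim1$. So Lemma \ref{local} bounds the $C^{k,\alpha}$ norm of $\theta$ by $CN$ in all charts centred in such a set. On $K$ the metrics $\omega$ and $\omega_X$ are comparable along the fibres, so Lemma \ref{curves} gives
\begin{equation}\label{oscillation}
\osc_{X_y\setminus B}u\lesssim N\qquad\text{for every fibre }X_y\subset M .
\end{equation}

\emph{Step 2: subtracting a function on the base.} As $B$ is small, there is a holomorphic section $\sigma$ of $\pi$ over a neighbourhood of $\pi(\overline B)$, with image outside $B$. On $M\cap\overline B$ put
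\[
v=u-u\circ\sigma\circ\pi,\qquad\text{so that}\qquad\ddb v=\theta-\pi^*\sigma^*\theta .
\]
By (\ref{oscillation}), $|v|\lesssim N$ on $M\cap\partial B$. If $M=X_y$, then $\pi^*\sigma^*\theta=0$. If $M=X$, put $\zeta=s^{-1/2}y$. In the adapted charts along it, $\sigma$ is a graph over $\xi=r_x^{-1}\zeta$ with bounded derivatives, and $r_x\sim1$. By Step 1 the coefficient of $\sigma^*\theta$ in the coordinate $\zeta$ has $C^{0,\alpha}$ norm at most $CN$. Since $d\zeta=\Oa(\ell)$, it follows that $\norm{\pi^*\sigma^*\theta}_{0,\alpha}\lesssim N$ on $B$. In both cases $\norm{\ell^2\Lap v}_{k,\alpha}\lesssim N$ on $M\cap B$.

\emph{Step 3: the barrier.} The function $b=\log\ell^4$ is $\log(|\zz|^2+s^{2/3})$ or $\log|\zz|^2$, so it is plurisubharmonic. At a point $\zz\ne0$, choose a Euclidean unit vector $\nu\in\C^3$ with $\sum\zz_j\nu_j=\sum\bar\zz_j\nu_j=0$. The second condition gives $\partial\bar\partial b(\nu,\bar\nu)=\ell^{-4}$. The first says that $\nu$ is tangent to the fibre. So its length in the chart is $O(\ell^{-2})$, and $|\nu|_\omega^2\lesssim\ell^{-2}$. The trace of a semipositive form is at least its value on any unit vector, whence
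\[
\Lap b\gtrsim\ell^{-2}.
\]
Thus $\pm v+C'Nb$ is subharmonic on $M\cap B$ for a large constant $C'$. The maximum principle gives
\[
\sup_{M\cap B}|v|\lesssim N+N\osc_{M\cap B}b\lesssim|\log\lambda|\,N .
\]

The operator $\ell^2\Lap$ is uniformly elliptic in the charts, with coefficients bounded in $C^{k,\alpha}$. The Schauder estimate bounds the $C^{k+2,\alpha}$ norm of $v$ by $C|\log\lambda|N$ in the charts centred in the concentric ball of half the radius. With Step 2 this bounds $\theta$ there, and Step 1 covers the other charts. If $M=X_y$, we have also bounded the oscillation of $u$ on all of $M$, and the last claim follows from the Schauder estimate.
\end{proof}

\begin{cor}\label{perturb}
Suppose $\int_MF\omega^n=0$ and $N(F)\le\lambda^{5/2}$, with $\lambda$ small. Then there is $u\in C^{k+2,\alpha}(M)$ with
\[
\omega+\ddb u>0,\qquad(\omega+\ddb u)^n=(1+F)\omega^n,\qquad N(\Lap u)\le2N(F).
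\]
\end{cor}

\begin{proof}
The operator $\Lap:C^{k+2,\alpha}\to C^{k,\alpha}$ has index zero, and its kernel consists of the constants. So its image is the space of functions $f$ of integral zero. For such $f$ put $\theta_f=\ddb\Lap^{-1}f$, and define $Q$ by $(\omega+\theta_f)^n=(1+f+Q(f))\omega^n$. Then $Q(f)$ has integral zero, and consists of terms quadratic or cubic in $\theta_f$.

On the ball $N(f)\le2N(F)$, Proposition \ref{linear} gives $\norm{\ell^{-2}\theta_f}_{k,\alpha}\lesssim\lambda^{1/2}|\log\lambda|$. In particular $\omega+\theta_f>0$. For $f,f'$ in this ball,
\[
\begin{split}
N\big(Q(f)-Q(f')\big)&\lesssim\lambda^{1/2}|\log\lambda|\big(\norm{\theta_{f-f'}}_{k,\alpha}+\norm{\theta_{f-f'}}_{L^2}\big)\\
&\lesssim\lambda^{1/2}|\log\lambda|^2N(f-f').
\end{split}
\]
So $f\mapsto F-Q(f)$ is a contraction of the ball into itself. Take $u=\Lap^{-1}f$ for the fixed point $f$.
\end{proof}

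\subsection{Application to the K3 fibres}\label{fibreproof}

\begin{proof}[Proof of Proposition \ref{fibre}]
Everything is smooth away from $X_0$, so for each order of derivative we may assume that $y$ is small. Let $V^j$ denote any product of $j$ vector fields, each the real or imaginary part of $yD$. In a logarithmic chart $yD=\partial_{\log y}+\hat y\sum b_i\partial_{w_i}$ has coefficients $\Ol(1)$, and its brackets with vertical fields are vertical. It therefore suffices to prove on $X_y$, for all $j$, $k$ and $\epsilon$, that
\begin{equation}\label{induction}
\norm{V^je}_{k,\alpha}+|V^j\log(A_y/A_0)|\lesssim|y|^{1-\epsilon}.
\end{equation}

We begin with the fibre averages. Let $I(y)=\int_{X_y}e\,\omega_X^2=-\int_{X_y}\psi'\omega_X^2$. Parallel transport preserves $\omega_X|_{X_y}$, and $|V^j\psi'|\lesssim|y|r^{-2}$ for $j\ge1$ by (\ref{psiapp}). So
\[
\int_{X_y}(V^je)\,\omega_X^2=V^jI=-\int_{X_y}(V^j\psi')\,\omega_X^2=O(|y|)\qquad(j\ge1).
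\]
In particular $I$ has bounded gradient. It tends to $-\int_{X_0}\psi_0\omega_X^2=0$ as $y\to0$, so the same bound holds for $j=0$. Thus we only need to estimate $V^je$ up to a constant on each fibre.

Let $j=0$. Integrating the identity of Lemma \ref{fibreerror} and using (\ref{volume}) gives $A_y/A_0=1+O(|y|)$. The function $F=(A_0/A_y)(1+h)-1$ has integral zero for $\omega_y'$, and $N(F)\lesssim|y|\,|\log|y||^{1/2}\ll\lambda^{5/2}$. By uniqueness of CY metrics, the solution in Corollary \ref{perturb} is $e$ up to a constant. Proposition \ref{linear} now gives (\ref{induction}) for $j=0$. In particular the CY metric on $X_y$ is admissible. Let $\Lap$ be its Laplacian.

Let $j\ge1$, and assume (\ref{induction}) for smaller $j$. If $g$ is the matrix of $\omega_y'$ in a logarithmic chart, then $g^{-1}=\Ol(r^{-2})$, and (\ref{fibreMA}) reads
\[
\log\det(1+g^{-1}e_{w\bar w})+\log(A_y/A_0)=\log(1+h).
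\]
Apply $V^j$ and commute it past the vertical derivatives. The first term yields $\Lap V^je$ and a sum of products. Each product has a coefficient which is bounded along with its vertical derivatives. Its other factors, of which there is at least one, are vertical derivatives of $r_x^{-2}V^ie$ with $i<j$. By induction these are at most $C|y|^{1-\epsilon}r^{-2}\lesssim1$. Hence
\[
\norm{r^2\big(\Lap V^je+V^j\log(A_y/A_0)\big)}_{k,\alpha}\lesssim|y|^{1-\epsilon}.
\]
Integrating the expression in brackets over $X_y$ gives $|V^j\log(A_y/A_0)|\lesssim|y|^{1-\epsilon}$. Then $N(\Lap V^je)\lesssim|y|^{1-\epsilon}|\log|y||^{1/2}$, and Proposition \ref{linear} gives (\ref{induction}) with $2\epsilon$ in place of $\epsilon$.
\end{proof}

\section{The collapsing Calabi-Yau metric}

\subsection{Proof of the gluing theorem}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $M=X$ and $\omega=\omega_t'$, so $\lambda\sim t^{1/6}$. The function $F_t$ has integral zero by the definition of $a_t$, and $N(F_t)\lesssim t^{1/2-\epsilon}\ll\lambda^{5/2}$ by Proposition \ref{error}. Corollary \ref{perturb} gives a K\"ahler form $\omega_t'+\ddb u$ with volume form $a_t\OO$. It has $C^{2,\alpha}$ local potentials, so it is smooth by elliptic regularity, and it equals $\tilde\omega_t$ by uniqueness. Proposition \ref{linear} gives $\norm{\tilde\omega_t-\omega_t'}_{0,\alpha}\lesssim t^{1/2-\epsilon}$. The second estimate follows from $\ell^{-2}\lesssim t^{-1/3}$.
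\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{sharp} and Lemma \ref{compare},
\[
\norm{W^{-1}(\tilde\omega_t-\omega_t)}_{0,\alpha}\le C .
\]
In view of (\ref{Linorm}), this is the first estimate. For the second, use $q\lesssim\ell^4$, $\ell\gtrsim t^{1/6}$ and $\delta<0$:
\[
\ell^{-2}W\lesssim t^{\frac{23}{60}+\frac\delta{20}-\frac\delta2-\frac13}\ell^{4\delta}\lesssim t^{\frac1{20}+\frac{13\delta}{60}} .
\]
This tends to zero for $\delta>-\frac3{13}$, so $\omega_t$ is also positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limits}]
Put $\zeta=s^{-1/2}y$, so that $\eta=\frac{\sqrt{-1}}2d\zeta\wedge d\bar\zeta$. We work where $|\zeta|$ is at most a fixed large number. The description of $\omega_t'$ in the second region of the proof of Proposition \ref{error} is valid there. On a bounded set in the coordinates $z$, it gives $\tilde\omega_t=\hat\omega_t+O(t^{1/2-\epsilon})$. Hence $s^{-1/3}\tilde\omega_t-\omega_{\C^3}=O(t^{1/6-\epsilon})$, which is the first claim.

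For the second claim fix a small $\kappa>0$, and observe three facts as $t\to0$.
\begin{itemize}
\item On $\{r\ge\kappa/2\}$ we have $\tilde\omega_t=\eta+\omega_*+o(1)$ in adapted charts. So under $(G_0,\zeta)$ the metric converges uniformly to that of $X_0\times\C$.
\item Each set $X_y\cap\{r\le\kappa\}$ has diameter $O(\kappa)$. Indeed it is connected, and the part with $\ell\sim2^{-j}$ is covered by a bounded number of adapted charts, of diameter $O(2^{-j})$.
\item Every path has length at least $|\zeta-\zeta'|-o(1)$, where $\zeta,\zeta'$ are the values at its ends. Indeed on $\{r\ge t^{1/7}\}$ the non-vertical entries of $\ell^{-2}(\tilde\omega_t-\eta)$ tend to zero by Lemma \ref{modellemma}, so $\tilde\omega_t\ge(1-o(1))\eta$. On $\{r\le t^{1/7}\}$ we have $|\zeta|\lesssim t^{1/14}$.
\end{itemize}
By the third fact, $\zeta$ is bounded on balls of bounded radius about $P$. By all three, two points of $\{r\le\kappa\}$ are at distance $|\zeta-\zeta'|+O(\kappa)+o(1)$, as they are in $X_0\times\C$. Cut a path in either space at its first and last visits to $\{r\le\kappa\}$. We see that $(G_0,\zeta)$ preserves distances between points of $\{r\ge\kappa\}$ up to $O(\kappa)+o(1)$. This set is $O(\kappa)$-dense in both spaces, and $\kappa$ is arbitrary.
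\end{proof}

\subsection{Further directions}

The parametrix of \cite{Li} gives information about the Laplacian which the gluing theorem does not need and which we have not recovered. It gives an operator bound with no logarithm and no $L^2$ term, and an exponential localisation property.

On the other hand, Proposition \ref{linear} uses the metric only through its size in the charts, and makes no reference to indicial roots or Liouville theorems. One may hope to use it for Lefschetz fibrations of higher dimension, with the models of \cite{ConlonRochon}\cite{Gabor}, as proposed in \cite{Li}. The task would be to find an ansatz for which $N(F)$ is smaller, by a power of $t$, than the square of the smallest length scale. We have not attempted this.

\end{document}
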